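\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Rz}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Ho}{H^{\rho,p}_0(O)}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
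\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Lower semicontinuity for nonlocal gradients with rough kernels]{Lower semicontinuity of integral functionals involving nonlocal gradients with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto, Kreisbeck and Sch\"onberger showed that an integral functional of a truncated Riesz fractional gradient of order $s\in(0,1)$ is weakly lower semicontinuous exactly when its integrand is quasiconvex. We characterize weak lower semicontinuity for every radial kernel $\rho$ such that $|x|^\kappa\rho(x)$ decreases near the origin for some $\kappa>\kappa_p=\frac{n-3}2+(n-1)|\frac1p-\frac12|$. No smoothness, minimal singularity or compact embedding is assumed. The condition is a joint convexity property in the function and its nonlocal gradient. The quasiconvexity theorem holds in this class if and only if $r^{-1}\int_{B_r}\rho\to\infty$ as $r\to0$, and the exponent $\kappa_p$ in this criterion is sharp. For arbitrary radial kernels, the quasiconvexity theorem is equivalent to compactness of the embedding into $L^p$. Finally, we construct a smooth kernel comparable to the Riesz kernel for which a non-quasiconvex polynomial yields a weakly lower semicontinuous functional.
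\end{abstract}

\maketitle

\section{Introduction}

Nonlocal models of elasticity replace the deformation gradient by a weighted average of difference quotients. The weight is part of the model, and there is rarely a physical reason for it to be smooth or to follow a power law. One would therefore like to know how the convexity condition behind the direct method depends on it.

The set-up is the following. Let $1<p<\infty$, and let $\rho=\bar\rho(|\cdot|):\R^n\setminus\{0\}\to[0,\infty)$ be a radial kernel with
\begin{equation}\label{K}\tag{K}
\int_{\R^n}\min\{1,|h|^{-1}\}\rho(h)\,dh<\infty\qquad\text{and}\qquad N(r):=\int_{B_r}\rho\,dh>0\quad\text{for all }r>0 .
\end{equation}
The nonlocal gradient of a bounded Lipschitz map $u:\R^n\to\R^m$ is
\[
D_\rho u(x)=\int_{\R^n}\frac{u(x)-u(x-h)}{|h|}\otimes\frac h{|h|}\,\rho(h)\,dh .
\]
Fix nonempty bounded open sets $O\subset\Omega\subset\R^n$ with $|\partial O|=0$. Let $\Ho$ be the completion of $C_c^\infty(O;\R^m)$ in the norm $\norm{v}_{L^p(\R^n)}+\norm{D_\rho v}_{L^p(\R^n)}$. Given a datum $g$ such that $g$ and its weak nonlocal gradient are $p$-integrable on $\Omega$, we consider
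\begin{equation}\label{F}
\F(u)=\int_\Omega f(x,u,D_\rho u)\,dx,\qquad u\in g+\Ho .
\end{equation}
The integrand is a Carath\'eodory function which satisfies, for some $q\in[1,p)$, one of the conditions
\begin{align}
-C(1+|z|^p+|A|^q)&\le f(x,z,A)\le C(1+|z|^p+|A|^p),\label{G}\tag{G}\\
-C(1+|z|^q+|A|^q)&\le f(x,z,A)\le C(1+|z|^p+|A|^p).\label{G'}\tag{G$'$}
\end{align}

For the Riesz fractional gradient of Shieh \& Spector \cite{SS}, weak lower semicontinuity was characterized by Kreisbeck \& Sch\"onberger \cite{KS}. Bellido, Cueto \& Mora-Corral \cite{BCM} introduced the finite-horizon kernels $\rho^s_\delta=c_{n,s}w_\delta|\cdot|^{1-n-s}$, where $w_\delta$ is a smooth cut-off function. For these kernels, with $s\in(0,1)$ and $O=\Omega_{-\delta}:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$, Cueto, Kreisbeck \& Sch\"onberger \cite[Theorem~4.1]{CKS} proved the following statement:
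\begin{equation}\label{QC}\tag{QC}
\begin{gathered}
\text{for every $f$ with \eqref{G}, $\F$ is weakly lower semicontinuous if and only if}\\
\text{$f(x,z,\cdot)$ is quasiconvex for a.e.\ $x\in O$ and all $z\in\R^m$.}
\end{gathered}
\end{equation}

General radial kernels were then studied by Bellido, Mora-Corral \& Sch\"onberger \cite{BMS}. Their hypotheses (H1)--(H2) ask that $r^{n-2}\bar\rho(r)$ decrease at a definite rate and obey scale-invariant bounds on derivatives of all orders. Their hypotheses (H3)--(H4) place $\rho$ between two fractional kernels. Under (H1)--(H2), they show that $\Ho$ embeds compactly into $L^p$ if $r^{n-1}\bar\rho(r)\to\infty$. For $p=2$ they dispense with (H2) and show that this condition is essentially optimal. Under (H1)--(H4), the existence theory for quasiconvex integrands is given in \cite{CKS2}, and the same hypotheses underlie recent work such as \cite{GS,KMS}. Related results are the description of the spaces as generalized Bessel potential spaces in \cite{HKM}, and the invariance of quasiconvexity between local and nonlocal operators established, under suitable assumptions, by Arroyo-Rabasa \cite{Arr}.

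Our only structural hypothesis is
\begin{equation}\label{M}\tag{M$_\kappa$}
r\mapsto r^\kappa\bar\rho(r)\ \text{ is non-increasing near }0,
\end{equation}
which becomes weaker as $\kappa$ decreases. The relevant threshold is
\[
\kappa_p:=\frac{n-3}2+\alpha_p,\qquad \alpha_p:=(n-1)\Big|\frac1p-\frac12\Big| .
\]
Hypotheses (H1)--(H2) imply \eqref{M} for some $\kappa>n-2\ge\kappa_p$. If $n\le2$, every radially non-increasing kernel satisfies \eqref{M} with $\kappa=0>\kappa_p$. The results of the paper are the following.

\smallskip
\textit{(1) Characterization of weak lower semicontinuity for kernels of any order.}
We call a function of $(z,A)$ \emph{$\rho$-quasiconvex} if it satisfies Jensen's inequality for the periodic patterns which $(u,D_\rho u)$ can form at high frequency (Definition~\ref{def}). Our main result, Theorem~\ref{main}, states that under \eqref{M} with $\kappa>\kappa_p$ and \eqref{G'},
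\[
\text{$\F$ is weakly lower semicontinuous}\iff\text{$f(x,\cdot,\cdot)$ is $\rho$-quasiconvex for a.e.\ $x\in O$.}
\]
The kernel may be discontinuous, it may have no singularity, and the strength of the singularity may vary from scale to scale. For the kernels $w_\delta|\cdot|^{1-n-s}$ the theorem covers the whole range $-\infty<s<1$. The condition is quasiconvexity in $A$ if $s>0$ and convexity in $z$ if $s<0$. If $s=0$, it couples $z$ and $A$ through the Riesz transform (Corollary~\ref{explicit}).

\smallskip
\textit{(2) The exact range of validity of \eqref{QC}.}
For every kernel with \eqref{K}, Theorem~\ref{range} shows that \eqref{QC} holds if and only if $\Ho$ embeds compactly into $L^p$. Under \eqref{M} with $\kappa>\kappa_p$, both properties are equivalent to
\begin{equation}\label{sing}
\lim_{r\to0}N(r)/r=\infty .
\end{equation}
In particular, the compactness theorem of \cite{BMS} becomes a necessary and sufficient criterion, for all $p$ and without smoothness.

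\smallskip
\textit{(3) Optimality.}
For every $\kappa<\kappa_p$ there is a kernel with \eqref{M} and \eqref{sing} for which \eqref{QC} fails (Theorem~\ref{sharp}). Nor can monotonicity be traded for two-sided bounds. Theorem~\ref{counter} gives two kernels comparable to $|\cdot|^{1-n-s}$. For the first, quasiconvexity is not necessary, even for coercive polynomials $f=f(A)$. For the second, $\rho$-quasiconvexity is not sufficient. We do not decide the borderline case $\kappa=\kappa_p$. For kernels covered neither by (1) nor by a compact embedding, we prove only that $\rho$-quasiconvexity is necessary.

\smallskip
The proof in \cite{CKS} rests on an isomorphism between the nonlocal and the classical Sobolev space and on strong convergence of the functions. Neither is available in our generality. We prove necessity with modulated plane waves. For sufficiency, we approximate the distribution of $(u,D_\rho u)$ by that of a martingale with periodic increments. This allows the operator to look different at each scale.

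Section~\ref{sec:prelim} collects the tools and introduces $\rho$-quasiconvexity. Section~\ref{sec:symbol} estimates the Fourier symbol and applies these estimates to compactness and Young measures. The variational results are proved in Section~\ref{sec:wlsc}, and the counterexamples are in Section~\ref{sec:opt}. Two multiplier lemmas are proved in the appendix.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{Notation and classical tools}
We write $Y=(0,1)^n$, $\X=\R^m\times\R^{m\times n}$ and $\D v=(v,D_\rho v)$. The norm of $L^r(\R^n)$ is $\norm\cdot_r$, and $a\approx b$ means $C^{-1}b\le a\le Cb$. Lower semicontinuity is always sequential. We set $e_\xi(x)=e^{\ii\xi\cdot x}$ and use the corresponding unitary Fourier transform. The multiplier operator with symbol $F(|\xi|)$ is $F(|\nabla|)$, and $\Rz$ is the Riesz transform, with symbol $\ii\xi/|\xi|$.

The \emph{law} of a function on a cube is the image of normalized Lebesgue measure. The Wasserstein metric $W_p$ is complete and narrowly lower semicontinuous. Convergence in $W_p$ means convergence of the integrals of all continuous functions with $p$-growth. We use the following known facts.

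\begin{itemize}
\item[(T1)] \cite{Ped} A bounded sequence $U_j$ in $L^p$ has a subsequence generating a Young measure $(\nu_x)$ with $\iint|\zeta|^p\,d\nu_x\,dx<\infty$. If $\psi$ is Carath\'eodory and the negative parts of $\psi(\cdot,U_j)$ are equi-integrable on a bounded set $E$, then $\liminf_j\int_E\psi(x,U_j)\,dx\ge\int_E\int\psi(x,\cdot)\,d\nu_x\,dx$. The integrals converge to the right-hand side if $\psi(\cdot,U_j)$ is equi-integrable. In particular, the law of $U_j$ on a cube $Q$ converges narrowly to $\nu_Q:=|Q|^{-1}\int_Q\nu_x\,dx$.
\item[(T2)] \cite{KP} If the $U_j$ are gradients and $U_j\wto0$ in $L^p$, then for a.e.\ $x$ one has $\int h\,d\nu_x\ge h(0)$ for all quasiconvex $h$ with $|h|\le C(1+|\cdot|^p)$.
\item[(T3)] \cite[Section~4.3]{Gra} The restriction to $2\pi\Z^n$ of a continuous $L^r(\R^n)$-multiplier is a multiplier for $Y$-periodic $L^r$-functions, with no larger norm.
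\item[(T4)] \cite[Theorem~2.12]{HH} For $r\ge2$ and martingale differences $\Delta_i$, the Burkholder--Rosenthal inequalities give $\EE|\sum_i\Delta_i|^r\approx\EE\big(\sum_i\EE[|\Delta_i|^2\,|\,\text{past}]\big)^{r/2}+\sum_i\EE|\Delta_i|^r$.
\end{itemize}

\subsection{Nonlocal calculus}
Assume \eqref{K} and let $d_\rho(h)=h\rho(h)/|h|^2$. Integration by parts shows that $D_\rho$ is closable. Hence $\Ho$ is a reflexive space of functions vanishing outside $O$, and $v_j\wto v$ in this space means $\D v_j\wto\D v$ in $L^p(\R^n)$. By radial symmetry (cf.\ \cite[Section~2]{BMS}),
\begin{equation}\label{symbol}
D_\rho e_\xi=\ii\lambda(|\xi|)\frac\xi{|\xi|}\,e_\xi,\qquad \lambda(t):=\int_{\R^n}\sin(th_1)\frac{h_1}{|h|^2}\rho(h)\,dh .
\end{equation}
We call $\lambda$ the \emph{symbol} of $\rho$. The kernel $T^{n-1}\rho(T\cdot)$ has symbol $\lambda(\cdot/T)$. By \eqref{symbol}, nonlocal gradients are curl-free.

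\begin{lemma}[Compact remainders]\label{rem}
Let $v_j\wto0$ in $\Ho$ and $\chi\in C_c^\infty(\R^n)$.
\begin{itemize}
\item[$(i)$] For every $k\in L^1(\R^n)$ one has $k*v_j\to0$ in $L^p(\R^n)$. Also, $D_\rho(\chi v_j)-\chi D_\rho v_j\to0$ in $L^p(\R^n)$. In particular, $D_\rho v_j\to0$ in $L^p_{\rm loc}(\R^n\setminus\overline O)$.
\item[$(ii)$] If $\rho'$ satisfies \eqref{K} and equals $\rho$ near $0$, then it defines the same space, $D_\rho v_j-D_{\rho'}v_j\to0$ in $L^p(\R^n)$, and the difference of the symbols vanishes at infinity.
\item[$(iii)$] $\norm{D_\rho(\chi e_\xi)-\chi D_\rho e_\xi}_p\to0$ as $|\xi|\to\infty$.
\item[$(iv)$] If $\Ho$ embeds compactly into $L^p$, then $|\lambda(t)|\to\infty$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have the Leibniz rule
\begin{equation}\label{leibniz}
D_\rho(\chi v)(x)-\chi(x)D_\rho v(x)=\int_{\R^n}\big(\chi(x)-\chi(x-h)\big)v(x-h)\otimes d_\rho(h)\,dh .
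\end{equation}
Thus both operators in $(i)$ have the form $v\mapsto\int a(\cdot,h)v(\cdot-h)\,dh$ with $|a(x,h)|\le a^*(h)$ and $a^*\in L^1$. For large $L$, restricting the integral to $\{|h|\le L,\ a^*(h)\le L\}$ changes the operator little in norm. The restricted operator maps $v_j$ to uniformly bounded functions with uniformly bounded supports which converge pointwise to zero. This proves the two convergences. The last claim of $(i)$ follows by taking $\chi$ supported outside $\overline O$.

In $(ii)$, $D_\rho-D_{\rho'}$ is convolution with the integrable function $d_{\rho'}-d_\rho$, so $(i)$ and the Riemann--Lebesgue lemma apply.

For $v=e_\xi$, the right-hand side of \eqref{leibniz} tends to zero pointwise by the Riemann--Lebesgue lemma. It is dominated by $\int|\chi-\chi(\cdot-h)||d_\rho(h)|\,dh$, which lies in $L^p$ by Minkowski's inequality. This gives $(iii)$.

Finally, suppose that $\lambda(t_j)$ is bounded for some $t_j\to\infty$, and let $0\ne\chi\in C_c^\infty(O)$. By $(iii)$, the functions $\chi(x)\cos(t_jx_1)$ are bounded in $\Ho$. They have no convergent subsequence in $L^p$, which proves $(iv)$.
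\end{proof}

\subsection{A convexity notion adapted to the kernel}

\begin{definition}[$\rho$-quasiconvexity]\label{def}
A trigonometric polynomial
\[
\Psi=(\varphi,\Phi)=\sum_l(a_l,b_l)\,e_l:\R^n\to\X,
\]
with $l$ ranging over a finite subset of $2\pi\Z^n\setminus\{0\}$, is a \emph{$\rho$-profile} if there are $t_j\to\infty$ and $a_l^j\in\C^m$ such that
\begin{equation}\label{profile}
a_l^j\to a_l\qquad\text{and}\qquad\ii\lambda(t_j|l|)\,a_l^j\otimes\frac l{|l|}\to b_l\qquad\text{for all }l .
\end{equation}
A continuous function $h:\X\to\R$ is \emph{$\rho$-quasiconvex} if
\[
h(\zeta)\le\int_Yh(\zeta+\Psi(y))\,dy\qquad\text{for all $\zeta\in\X$ and all $\rho$-profiles $\Psi$.}
\]
\end{definition}

\begin{remark}\label{rem:qc}
a) By Lemma~\ref{rem}\,$(ii)$, these notions depend only on the values of $\rho$ near $0$.

b) The component $\Phi$ of a profile is the gradient of a periodic function. Conversely, let $\nabla\psi=\sum_l\ii c_l\otimes l\,e_l$ for a real trigonometric polynomial $\psi$. Suppose that the numbers $|\lambda(t_j|l|)|$ stay away from zero for some $t_j\to\infty$. Taking $a_l^j=|l|c_l/\lambda(t_j|l|)$ and passing to a subsequence, we obtain a profile $(\varphi,\nabla\psi)$. If $|\lambda|\to\infty$, then $\varphi=0$.

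c) By approximation with Fej\'er means, it suffices to test the quasiconvexity of a continuous function with trigonometric polynomials.
\end{remark}

\section{Estimates for the symbol and applications}\label{sec:symbol}

\subsection{The symbol of a monotone kernel}
Kernels with \eqref{M} are, near the origin, superpositions of the kernels $\rho_R=|\cdot|^{-\kappa}\one_{B_R}$. We start with these, and write
\[
\alpha=\kappa-\frac{n-3}2,\qquad b=n-1-\kappa .
\]

\begin{lemma}\label{model}
Let $\alpha>-1$ and $b>0$. The symbol of $\rho_R$ is $t^{-b}G(Rt)$, where
\begin{equation}\label{Gfun}
G(t)=(2\pi)^{n/2}\int_0^ty^{\frac12-\alpha}J_{n/2}(y)\,dy=G_\infty+t^{-\alpha}\re\big(e^{\ii t}a(t)\big).
\end{equation}
Here $G_\infty\in\R$, the function $a$ is smooth with $|a^{(k)}(t)|\le C_kt^{-k}$ for $t\ge1$, and $a$ has a non-zero limit at infinity. If $\alpha>0$, then $G(t)\approx\min\{t^{b+1},1\}$.
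\end{lemma}

\begin{proof}
The formula for the symbol follows in polar coordinates from
\[
\int_{\mathbb S^{n-1}}\theta_1\sin(y\theta_1)\,d\theta=(2\pi)^{n/2}y^{1-n/2}J_{n/2}(y).
\]
Let $\mathcal J(y)=y^{1/2}J_{n/2}(y)$. By the Hankel asymptotics, $y^{-\alpha}\mathcal J(y)=\re(e^{\ii y}a_0(y))$, where $|a_0^{(k)}(y)|\le C_ky^{-\alpha-k}$ for $y\ge1$ and $y^\alpha a_0(y)$ has a non-zero limit. A primitive of $e^{\ii t}a_0(t)$ is
\[
e^{\ii t}\Big(-\ii a_0(t)+a_0'(t)+\int_0^\infty e^{\ii y}a_0''(t+y)\,dy\Big),
\]
which gives the second identity in \eqref{Gfun}.

Next, $P(t):=\int_0^t\mathcal J\,dy\ge0$. This is due to Makai \cite{Mak}, and we recall the argument. One has $\mathcal J''+\mathfrak q\mathcal J=0$ with the non-decreasing coefficient $\mathfrak q(y)=1-\frac{n^2-1}{4y^2}$. At a zero $z>0$ of $\mathcal J$, put $\mathcal J_\pm(y)=|\mathcal J(z\pm y)|$. While both functions are positive,
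\[
(\mathcal J_+'\mathcal J_--\mathcal J_+\mathcal J_-')'=\big(\mathfrak q(z-y)-\mathfrak q(z+y)\big)\mathcal J_+\mathcal J_-\le0,
\]
so $\mathcal J_+\le\mathcal J_-$. Hence the areas of the successive arches of $\mathcal J$ do not increase, and $P\ge0$.

For $\alpha>0$, it follows that
\[
(2\pi)^{-n/2}G(t)=t^{-\alpha}P(t)+\alpha\int_0^ty^{-\alpha-1}P(y)\,dy
\]
is positive, and bounded away from zero for $t\ge1$. It is bounded above by \eqref{Gfun}, and $G(t)\approx t^{b+1}$ near $0$.
\end{proof}

For the rest of this section, assume \eqref{K} and \eqref{M} with $\kappa>\kappa_p$. Decreasing $\kappa$, we may suppose that $\kappa<n-1$, so that $\alpha>\alpha_p$ and $b>0$. By Lemma~\ref{rem}\,$(ii)$, Corollary~\ref{compact} and Proposition~\ref{jensen} below are unaffected if $\rho$ is set to zero outside a small ball. We therefore assume that $\rho$ has compact support and that $r^\kappa\bar\rho(r)$ is non-increasing on $(0,\infty)$. The set
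\[
I=\{r\in(1,\infty):\alpha_r<\alpha\}
\]
is an open interval containing $p$ and $2$. For $F(t)=\int_\R\tilde F(\tau)e^{\ii\tau t}\,d\tau$, we use the weighted Wiener norm
\[
[F]_\alpha=\int_\R(1+|\tau|)^\alpha|\tilde F(\tau)|\,d\tau .
\]
It is submultiplicative and controls the H\"older norm of exponent $\min\{\alpha,1\}$.

\begin{proposition}\label{est}
One has $\lambda(t)\approx tN(1/t)$ for $t>0$. The function $\beta=1/(1+\lambda)$ satisfies
\begin{equation}\label{beta}
\sup_{T>0}\,[\eta\,\beta(T\cdot)]_\alpha<\infty\qquad\text{for every }\eta\in C_c^\infty(0,\infty),
\end{equation}
and $\beta(|\nabla|)$ is bounded on $L^r(\R^n)$ for all $r\in I$.
\end{proposition}

\begin{proof}
There is a positive measure $\mu$ with $r^\kappa\bar\rho(r)=\mu((r,\infty))$ for a.e.\ $r$, that is, $\rho=\int\rho_R\,d\mu(R)$. Let $\gamma(t)=t^{-b}G(t)$ be the symbol of $\rho_1$. By Lemma~\ref{model},
\[
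\lambda(t)=\int R^b\gamma(Rt)\,d\mu(R)\approx t\int\min\{R,1/t\}^{b+1}\,d\mu(R)\approx tN(1/t).
\]

We claim that $[\eta\,\gamma(R\cdot)]_\alpha\le C_\eta\gamma(R)$ for all $R>0$. For bounded $R$ this holds because $\gamma$ is smooth on $\R$ and $\gamma(R)\approx R$. For large $R$, \eqref{Gfun} gives
\[
\gamma(Rt)=R^{-b}\big(G_\infty t^{-b}+R^{-\alpha}t^{-b-\alpha}\re(e^{\ii Rt}a(Rt))\big),
\]
and multiplication by $e^{\pm\ii Rt}$ increases $[\cdot]_\alpha$ by at most the factor $(1+R)^\alpha$. This proves the claim.

Integration with respect to $\mu$ yields $[\eta\,\lambda(T\cdot)]_\alpha\le C_\eta\lambda(T)$. Moreover, $\lambda(Tt)\approx\lambda(T)$ for $t$ in a compact subset of $(0,\infty)$, since the same is true of $\gamma$. Lemma~\ref{inv}, applied to the functions $(1+\lambda(T\cdot))/(1+\lambda(T))$, gives \eqref{beta}. Lemma~\ref{mult} gives the last assertion.
\end{proof}

We parametrize the pairs $\D v$ by a single $L^p$-function, in the spirit of Bessel potentials (cf.\ \cite{SS,HKM}). Let
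\[
Sw=\big(\beta(|\nabla|)w,\ \Rz(1-\beta(|\nabla|))w\big),\qquad\sigma(\xi)=\Big(\beta(|\xi|),\ \ii(1-\beta(|\xi|))\frac\xi{|\xi|}\Big).
\]
Then $\widehat{Sw}=\widehat w\otimes\sigma$ with $|\sigma|\le1$, and $S$ is bounded on $L^r$ for $r\in I$. By \eqref{symbol} and density,
\begin{equation}\label{param}
\D v=Sw\quad\text{with}\quad w=v+\Rz^*D_\rho v\in L^p(\R^n;\R^m),\qquad\text{for all }v\in\Ho .
\end{equation}

\begin{corollary}[Compact embedding]\label{compact}
The space $\Ho$ embeds compactly into $L^p$ if and only if \eqref{sing} holds.
\end{corollary}

\begin{proof}
By Proposition~\ref{est}, \eqref{sing} means that $\lambda\to\infty$. This is necessary by Lemma~\ref{rem}\,$(iv)$.

Conversely, suppose that $\lambda\to\infty$. Let $\theta\in C_c^\infty(\R)$ equal $1$ near $0$. The operators $(1-\theta(|\nabla|/T))\beta(|\nabla|)$ are uniformly bounded on $L^r$ for $r\in I$, and their $L^2$-norms tend to zero as $T\to\infty$. By interpolation, so do their $L^p$-norms. If $v_j\wto0$ in $\Ho$, then \eqref{param} shows that $(1-\theta(|\nabla|/T))v_j$ is small in $L^p$ for large $T$, uniformly in $j$. For fixed $T$, we have $\theta(|\nabla|/T)v_j\to0$ by Lemma~\ref{rem}\,$(i)$.
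\end{proof}

\subsection{Young measures and martingales}
Let $\M$ be the set of probability measures $\nu$ on $\X$ with finite $p$-th moment such that $\int h\,d\nu\ge h(0)$ for every $\rho$-quasiconvex $h$ with $|h|\le C(1+|\cdot|^p)$. This set is $W_p$-closed.

\begin{proposition}[Jensen's inequality]\label{jensen}
If $v_j\wto0$ in $\Ho$ and $\D v_j$ generates the Young measure $(\nu_x)$, then $\nu_x\in\M$ for a.e.\ $x$.
\end{proposition}

For a $0$-homogeneous symbol $\sigma$, one could truncate and periodize as in Fonseca \& M\"uller \cite{FM}. In our case a single $v_j$ may oscillate on many scales, across which $\sigma$ changes. We therefore periodize separately on each block of scales. The errors are controlled by averaging over translated dyadic grids, a device familiar from \cite{NTV}.

\begin{proof}
Fix $r\in I$ with $r>\max\{p,2\}$.

\step{Step 1: Periodic models of $S$.}
By \eqref{beta} and the Arzel\`a--Ascoli theorem, the family $\{\beta(T\cdot)\}_{T>0}$ is precompact for locally uniform convergence on $(0,\infty)$. Hence there are functions $\beta_k$, each a limit of $\beta(t_j\cdot)$ along some sequence $t_j\to\infty$, such that $\beta(2^k\cdot)-\beta_k\to0$ locally uniformly as $k\to\infty$. Define $\sigma_k$ like $\sigma$, with $\beta_k$ in place of $\beta$, and set $\sigma_k(0)=0$.

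For a translate of the dyadic grid, let $E_k$ be the operator of averaging over the cubes of generation $k$, which have side $2^{-k}$. Let $S_k$ act on each such cube separately by
\[
\sum_{l\in2\pi\Z^n}c_l\,e_{2^kl}\ \longmapsto\ \sum_{l\in2\pi\Z^n}c_l\otimes\sigma_k(l)\,e_{2^kl}.
\]
As pointwise limits of dilates of $\sigma$, the $\sigma_k$ are uniformly bounded $L^r$-multipliers. After a smooth cut-off near $\xi=0$, (T3) shows that $S_k$ is bounded on $L^r$ of each cube, uniformly in $k$. It is a contraction on $L^2$ of each cube.

If $\sum c_le_l$ is a real trigonometric polynomial, then $\sum c_l\otimes\sigma_k(l)e_l$ is a $\rho$-profile: take $a_l^j=\beta(t_j|l|)c_l$ and use $\lambda\beta=1-\beta$. By density, for real $w\in L^r$,
\begin{equation}\label{incr}
\text{on every cube of generation $k$, the law of $S_kw$ is centered and belongs to $\M$.}
\end{equation}

\step{Step 2: Comparison in $L^2$.}
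Let $\eps\in(0,1)$. We claim that there are integers $L$ and $k_*$ with the following property. For every $w\in L^2(\R^n;\R^m)$ there are an integer $k_0\in[1/\eps,k_*]$ and a translation $a\in2^{-k_0}Y$ of the grid such that, with $k_i=k_0+iL$, $P_i=E_{k_{i+1}}-E_{k_i}$ and $U=Sw$,
\begin{equation}\label{L2}
\norm{E_{k_0}U}_2^2+\sum_{i\ge0}\norm{S_{k_i}P_iw-P_iU}_2^2\le C\eps\norm w_2^2+C\int_{|\xi|\le2^{k_*}}|\widehat w|^2\,d\xi .
\end{equation}
Here $C$ is an absolute constant.

Denote the average over $a\in2^{-k_0}Y$ by $\langle\cdot\rangle$. Let $W^i$ be the Fourier restriction of $W\in L^2$ to $A_i=\{2^{k_i}\le|\xi|<2^{k_{i+1}}\}$. Put $\omega(\xi)=|\int_Ye_\xi\,dy|^2$. Then $\omega(0)=1$, $\omega(\xi)\le C\prod_{\iota=1}^n(1+|\xi_\iota|)^{-2}$, and $\sum_{l\in2\pi\Z^n}\omega(\xi-l)=1$ by Parseval's identity. Plancherel's theorem gives, for $k\ge k_0$,
\[
\big\langle\norm{E_kW}_2^2\big\rangle=\int\omega(2^{-k}\xi)|\widehat W|^2\,d\xi,\qquad
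\big\langle\norm{P_iW}_2^2\big\rangle=\int\pi_i|\widehat W|^2\,d\xi,
\]
where $\pi_i=\omega(2^{-k_{i+1}}\cdot)-\omega(2^{-k_i}\cdot)\ge0$. Note that $\omega(2^{-k_0}\cdot)+\sum_i\pi_i=1$. Since $P_i$ is an orthogonal projection, $\norm{P_iW-W^i}_2^2=\norm{P_i(W-W^i)}_2^2+\norm{W^i}_2^2-\norm{P_iW^i}_2^2$. Therefore
\begin{equation}\label{e1}
\Big\langle\norm{E_{k_0}W}_2^2+\sum_i\norm{P_iW-W^i}_2^2\Big\rangle=\int m_1|\widehat W|^2\,d\xi,
\end{equation}
where $m_1=2(1-\pi_i)$ on $A_i$ and $m_1=1$ on $\{|\xi|<2^{k_0}\}$.

On a cube of generation $k_i$, the $l$-th Fourier coefficient of $U^i-S_{k_i}w^i$ is the mean value of $(U^i-w^i\otimes\sigma_{k_i}(l))\,e_{-2^{k_i}l}$. We apply Parseval's identity on each cube, and then Plancherel's theorem in the position of the cube. This gives
\begin{equation}\label{e2}
\Big\langle\sum_i\norm{U^i-S_{k_i}w^i}_2^2\Big\rangle=\int m_2|\widehat w|^2\,d\xi,\qquad
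m_2(\xi)=\sum_l|\sigma(\xi)-\sigma_{k_i}(l)|^2\,\omega(2^{-k_i}\xi-l)\ \text{ on }A_i,
\end{equation}
with $m_2=0$ elsewhere. Now write
\[
S_{k_i}P_iw-P_iU=S_{k_i}(P_iw-w^i)+(S_{k_i}w^i-U^i)+(U^i-P_iU).
\]
By \eqref{e1} and \eqref{e2}, the average of the left-hand side of \eqref{L2} is at most $6\int(m_1+m_2)|\widehat w|^2\,d\xi$. Moreover, $m_1+m_2\le6$ everywhere.

Let $M$ be a large integer, let $L\ge(2M+1)/\eps$, and suppose that
\begin{equation}\label{core}
2^{k_i+M}\le|\xi|\le2^{k_{i+1}-M}\quad\text{for some }i\ge0 .
\end{equation}
Then $m_1(\xi)\le\eps$ if $M=M(\eps)$ is large. The terms of $m_2(\xi)$ with $|2^{-k_i}\xi-l|>M$ contribute at most $C/M$. For the other terms we have $1\le|l|\le2^L$, and the H\"older bound from \eqref{beta} gives
\[
|\sigma(\xi)-\sigma_{k_i}(l)|\le C(M2^{-M})^{\min\{\alpha,1\}}+|\sigma(2^{k_i}l)-\sigma_{k_i}(l)| .
\]
We fix first $M$, then $L$, and then an integer $K\ge1/\eps$, such that $m_1+m_2\le2\eps$ on the set \eqref{core} whenever $k_0\ge K$.

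For each $\xi\neq0$, at most $2M+1$ of the integers $k_0\in[K,K+L)$ satisfy $\operatorname{dist}(\log_2|\xi|,k_0+L\Z)\le M$. Hence, for one of these integers, the set of all such $\xi$ carries at most the fraction $\eps$ of $\norm{\widehat w}_2^2$. Every other $\xi$ satisfies \eqref{core} or $|\xi|\le2^{k_0}$. Thus \eqref{L2} holds on average with $k_*=K+L$, and so it holds for some $a$.

\step{Step 3: The martingale.}
Let $Q$ be a standard dyadic cube of side at least $2^{-1/\eps}$, and let $w\in L^2\cap L^r$ be real. Take $k_0$ and $a$ from Step~2. Define a Markov chain as follows: $X_{-1}$ is uniform on $Q+a$, and $X_i$ is uniform on the cube of generation $k_i$ which contains $X_{i-1}$. Each $X_i$ is uniform on $Q+a$, and so is $X=\lim X_i$. Almost surely, $X_{i-1}$ and $X$ lie in the same cube of generation $k_i$. Put
\[
V_i=S_{k_i}P_iw,\qquad Z=\sum_{i\ge0}V_i(X_i).
\]
By \eqref{incr}, the conditional law of $V_i(X_i)$ given $X_{-1},\dots,X_{i-1}$ is centered and lies in $\M$. Since translates of $\rho$-quasiconvex functions are $\rho$-quasiconvex, induction shows that all partial sums of $Z$ have laws in $\M$.

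We apply (T4), then the bounds for $S_{k_i}$ on each cube, and then (T4) for the differences $P_iw(X)$. Uniformly for all partial sums, this gives
\begin{equation}\label{moment}
\EE|Z|^r\le C\,\EE\Big(\sum_i(E_{k_i}|P_iw|^2)(X)\Big)^{r/2}+C\sum_i\EE|P_iw(X)|^r\le C|Q|^{-1}\norm w_r^r .
\end{equation}
So the martingale converges in $L^r$, and the law of $Z$ belongs to $\M$. As $P_iU(X_i)=P_iU(X)$,
\[
Z-U(X)=-E_{k_0}U(X)+\sum_{i\ge0}(V_i-P_iU)(X_i).
\]
The terms on the right are orthogonal. Hence $|Q|\,\EE|Z-U(X)|^2$ is bounded by the right-hand side of \eqref{L2}.

\step{Step 4: Bounded sequences.}
Let $w_j\wto0$ be bounded in $L^\infty$ and supported in a fixed ball, and let $Sw_j$ generate $(\nu'_x)$. We apply Step~3 to $w_j$. For fixed $\eps$, the last term in \eqref{L2} tends to zero as $j\to\infty$, because $\widehat w_j\to0$ pointwise and boundedly. The laws of $Sw_j$ on $Q$ and on $Q+a$ differ by at most $C_Q2^{-1/\eps}$ in total variation. Letting $j\to\infty$ and then $\eps\to0$, we see that $\nu_Q'$ is a narrow limit of elements of $\M$. Their $r$-th moments are bounded by \eqref{moment}, and $r>p$. Hence $\nu'_Q\in\M$ for every dyadic cube $Q$.

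\step{Step 5: Truncation.}
Write $\D v_j=Sw_j$ as in \eqref{param}, so that $w_j\wto0$ in $L^p$. The functions $\D v_j$ have uniformly bounded supports. Thus, outside a large ball, $|w_j(x)|\le C|x|^{-n}$ and $w_j\to0$ pointwise. We may therefore set $w_j=0$ there without changing $\nu$.

Let $\tau_\ell$ be the projection onto the closed ball of radius $\ell\in\mathbb N$ in $\R^m$. Passing to a subsequence, we may assume that $w_j$ generates $(\mu_x)$ and that, for each $\ell$, $Sw_j^\ell$ generates $(\nu^\ell_x)$, where $w_j^\ell(x)=\tau_\ell(w_j(x))-\int\tau_\ell\,d\mu_x$. By Step~4, $\nu_Q^\ell\in\M$. For $r_0\in I$ with $r_0<p$, the boundedness of $S$ gives
\begin{align*}
W_p(\nu_Q^\ell,\nu_Q^{\ell'})^p&\le C_Q\limsup_j\norm{w_j^\ell-w_j^{\ell'}}_p^p\le C_Q\iint|\tau_\ell-\tau_{\ell'}|^p\,d\mu_x\,dx,\\
W_{r_0}(\nu_Q^\ell,\nu_Q)&\le C_Q\limsup_j\norm{w_j^\ell-w_j}_{r_0}\le C_Q\,\ell^{1-p/r_0}.
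\end{align*}
So $(\nu_Q^\ell)_\ell$ is a Cauchy sequence for $W_p$, and its limit is $\nu_Q$. Hence $\nu_Q\in\M$. By Lebesgue's differentiation theorem, $\nu_Q\to\nu_x$ in $W_p$ as $Q$ shrinks to $x$, for a.e.\ $x$.
\end{proof}

\section{Weak lower semicontinuity}\label{sec:wlsc}

We begin with necessity, which requires no structure of the kernel.

\begin{proposition}\label{nec}
Assume \eqref{K} and \eqref{G}. If $\F$ is weakly lower semicontinuous, then $f(x,\cdot,\cdot)$ is $\rho$-quasiconvex for a.e.\ $x\in O$.
\end{proposition}

\begin{proof}
Let $u=g+\psi$ with $\psi\in C_c^\infty(O;\R^m)$. Let $\Psi$ be a $\rho$-profile, with $t_j$ and $a_l^j$ as in \eqref{profile}, and let $\chi\in C_c^\infty(O;[0,1])$. Put $v_j=\chi\re\sum_la_l^je_{t_jl}$. By Lemma~\ref{rem}\,$(iii)$,
\[
\D v_j-\chi\Psi(t_j\cdot)\to0\quad\text{in }L^p(\R^n).
\]
Thus $v_j\wto0$ in $\Ho$, the sequence $|\D v_j|^p$ is equi-integrable, and the Young measure of $\D v_j$ at $x$ is the law of $\chi(x)\Psi$ on $Y$. By (T1),
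\[
\F(u)\le\lim_j\F(u+v_j)=\int_\Omega\int_Yf\big(x,\D u(x)+\chi(x)\Psi(y)\big)\,dy\,dx .
\]
Letting $\chi\to\one_E$ a.e., for an arbitrary measurable set $E\subset O$, we conclude that
\begin{equation}\label{pointwise}
f(x,\D g(x)+\D\psi(x))\le\int_Yf\big(x,\D g(x)+\D\psi(x)+\Psi(y)\big)\,dy\qquad\text{for a.e.\ }x\in O .
\end{equation}
Both sides are continuous in $\psi$ for the $C^1$-norm and in $\Psi$ for the uniform norm. By separability, the null set in \eqref{pointwise} can be chosen independently of $\psi$ and $\Psi$.

It remains to see that $\D\psi(x)$ takes every value in $\X$. Let $\theta\ge0$ be a radial cut-off function with small support which equals $1$ near $0$. For $\psi(y)=\theta(y-x)(z+A(y-x))$, symmetry gives $\D\psi(x)=(z,cA)$ with $c=\frac1n\int\theta\rho\,dh>0$.
\end{proof}

\begin{theorem}[Characterization of weak lower semicontinuity]\label{main}
Let $\rho$ satisfy \eqref{K} and \eqref{M} for some $\kappa>\kappa_p$, and let $f$ be a Carath\'eodory function with \eqref{G'}. Then $\F$ is weakly lower semicontinuous on $g+\Ho$ if and only if $f(x,\cdot,\cdot)$ is $\rho$-quasiconvex for a.e.\ $x\in O$.
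\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{nec}. For sufficiency, let $u\in g+\Ho$ and $v_j\wto0$ in $\Ho$. Pass to a subsequence which realizes $\liminf_j\F(u+v_j)$ and along which $\D v_j$ generates a Young measure $(\nu_x)$. The negative parts of the integrands are equi-integrable by \eqref{G'}, so (T1) gives
\begin{equation}\label{liminf}
\liminf_j\F(u+v_j)\ge\int_\Omega\int_\X f(x,\D u(x)+\zeta)\,d\nu_x(\zeta)\,dx .
\end{equation}
For a.e.\ $x\in\Omega\setminus O$ we have $\nu_x=\delta_0$, by Lemma~\ref{rem}\,$(i)$ and $|\partial O|=0$. For a.e.\ $x\in O$, the inner integral is at least $f(x,\D u(x))$ by Proposition~\ref{jensen}.
\end{proof}

\begin{theorem}[Range of validity of the quasiconvexity theorem]\label{range}
For every kernel with \eqref{K}, the statement \eqref{QC} holds if and only if $\Ho$ embeds compactly into $L^p$. If $\rho$ also satisfies \eqref{M} for some $\kappa>\kappa_p$, then \eqref{QC} holds if and only if $N(r)/r\to\infty$ as $r\to0$.
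\end{theorem}

\begin{proof}
Suppose that \eqref{QC} holds, and apply it to $f=-|z|^p$. If $v_j\wto0$ in $\Ho$, then $\limsup_j\norm{g+v_j}_{L^p(\Omega)}\le\norm g_{L^p(\Omega)}$. By uniform convexity, $v_j\to0$ in $L^p$. So the embedding is compact.

Conversely, let the embedding be compact. Then $|\lambda|\to\infty$ by Lemma~\ref{rem}\,$(iv)$, and quasiconvexity is necessary by Proposition~\ref{nec} and Remark~\ref{rem:qc}. For sufficiency we argue as in Theorem~\ref{main}. Since $v_j\to0$ in $L^p$, the bound \eqref{G} suffices for \eqref{liminf}. Moreover, $\nu_x=\delta_0\otimes\nu_x'$, where $\nu'$ is generated by the curl-free fields $D_\rho v_j\wto0$. Now (T2) takes the place of Proposition~\ref{jensen}.

The last assertion follows from Corollary~\ref{compact}.
\end{proof}

When \eqref{sing} fails, the condition in Theorem~\ref{main} can often be made explicit.

\begin{corollary}\label{explicit}
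Under the assumptions of Theorem~\ref{main}, the following statements hold.
\begin{itemize}
\item[$(i)$] If $N(r)/r\to0$, then $\F$ is weakly lower semicontinuous if and only if $f(x,\cdot,A)$ is convex for a.e.\ $x\in O$ and all $A$.
\item[$(ii)$] If $\lambda(t)\to\ell\in(0,\infty)$, then $\F$ is weakly lower semicontinuous if and only if, for a.e.\ $x\in O$,
\begin{equation}\label{riesz}
f(x,z,A)\le\int_Yf(x,z+\varphi,A+\ell\,\Rz\varphi)\,dy
\end{equation}
for all $(z,A)\in\X$ and all $Y$-periodic trigonometric polynomials $\varphi:\R^n\to\R^m$ with mean zero.
\item[$(iii)$] Let $f$ be independent of $z$. If $\limsup_{r\to0}N(r)/r>0$, then $\F$ is weakly lower semicontinuous if and only if $f(x,\cdot)$ is quasiconvex for a.e.\ $x\in O$. Otherwise, $\F$ is always weakly lower semicontinuous.
\end{itemize}
\end{corollary}

\begin{proof}
By Remark~\ref{rem:qc}\,a), we may compute the profiles with the truncated kernel of Section~\ref{sec:symbol}. If $\lambda\to\ell\in[0,\infty)$, they are exactly the pairs $(\varphi,\ell\,\Rz\varphi)$. This proves $(ii)$. It also proves $(i)$, where $\ell=0$ by Proposition~\ref{est}.

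For $(iii)$, let $r_j\to0$ with $N(r_j)\ge cr_j$. Given finitely many frequencies $l$, put $t_j=1/(r_j\max|l|)$. Since $N$ is non-decreasing, Proposition~\ref{est} shows that $\lambda(t_j|l|)$ stays away from zero. By Remark~\ref{rem:qc}\,b), the second components of the profiles are exactly the gradients of trigonometric polynomials. The remaining case is covered by $(i)$.
\end{proof}

\begin{remark}
a) Theorem~\ref{range} contains \cite[Theorem~4.1]{CKS}. The assumption $|\partial\Omega_{-\delta}|=0$ made there always holds. Indeed, the gradient of $\operatorname{dist}(\cdot,\partial\Omega)$ has length one a.e.\ in $\Omega$ and vanishes a.e.\ on each level set.

b) The symbol of $\rho^0_\delta$ tends to $1$, see \cite[Appendix~A]{CKS}. So \eqref{riesz} with $\ell=1$ settles the endpoint $s=0$. If $n=1$, then $\varphi+\ii\Rz\varphi$ runs through the $\C^m$-valued polynomials in $e^{-2\pi\ii y}$ without constant term. In this case the condition says that $f(x,\cdot,\cdot)$ is a plurisubharmonic function of $z+\ii A$.

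c) If $f$ in Theorem~\ref{main} is $\rho$-quasiconvex on $O$ and $f\ge c(|z|^p+|A|^p)-C$, then $\F$ has a minimizer by the direct method.
\end{remark}

\section{Optimality of the hypotheses}\label{sec:opt}

\subsection{The monotonicity exponent}

\begin{theorem}\label{sharp}
For every $\kappa<\kappa_p$ there is a compactly supported kernel with \eqref{K}, \eqref{M} and \eqref{sing} such that $\Ho$ does not embed compactly into $L^p$. In particular, \eqref{QC} fails for this kernel.
\end{theorem}

\begin{proof}
Increasing $\kappa$, we may assume that $\alpha=\kappa-\frac{n-3}2$ lies in $(-1,0)$ if $\alpha_p=0$, and in $(\alpha_p/2,\alpha_p)$ otherwise. Let $\mathcal A$ be the set of non-zero complex Schwartz functions with Fourier support in $\{1\le|\xi|\le2\}$.

\step{Step 1: Almost null functions of $D_{\rho_R}$.}
We claim that
\begin{equation}\label{null}
\inf_{v\in\mathcal A}\norm{D_{\rho_R}v}_p/\norm v_p\to0\qquad\text{as }R\to\infty .
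\end{equation}
If $\alpha<0$ and $R$ is large, then $G(Rt_0)=0$ for some $t_0\in(1,2)$ by \eqref{Gfun}. The functions $e^{\ii t_0x_1}\varphi(\eps x)$, with $\widehat\varphi\in C_c^\infty$ and $\eps\to0$, show that the infimum is zero.

If $\alpha>0$, write $G(Rt)=G_\infty(1+o_R(t))$. By \eqref{wave} and interpolation between $L^1$ and $L^2$, the $L^p$-multiplier norm of $\eta(|\xi|)e^{\ii\tau|\xi|}$ is at most $C_\eta(1+|\tau|)^{\alpha_p}$. Hence, by \eqref{Gfun},
\[
\norm{o_R^2(|\nabla|)\varphi}_p\le CR^{\alpha_p-2\alpha}\norm\varphi_p\le C\norm\varphi_p\qquad\text{for }\varphi\in\mathcal A .
\]
On the other hand, let $0\ne\eta\in C_c^\infty(1,2)$, and let $K_R$ be the kernel of $(\eta o_R)(|\nabla|)$. For large $R$, Plancherel's theorem gives $\norm{K_R}_2\ge cR^{-\alpha}$, and \eqref{wave} gives $\norm{K_R}_\infty\le CR^{-\alpha-(n-1)/2}$. If $p<2$, the inequality $\norm{K_R}_2^2\le\norm{K_R}_p^p\norm{K_R}_\infty^{2-p}$ yields $\norm{K_R}_p\ge cR^{\alpha_p-\alpha}$. Since $K_R$ is the image of a fixed Schwartz function, the norm of $(\eta o_R)(|\nabla|)$ on $L^p$ tends to infinity. By duality, this also holds if $p>2$.

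Thus there are $\varphi_R\in\mathcal A$ with $\norm{\varphi_R}_p=1$ and $\norm{o_R(|\nabla|)\varphi_R}_p\to\infty$. The functions $v=(1-o_R(|\nabla|))\varphi_R$ then satisfy $\norm v_p\to\infty$, whereas
\[
D_{\rho_R}v=G_\infty\Rz|\nabla|^{-b}\big(1-o_R^2(|\nabla|)\big)\varphi_R
\]
stays bounded in $L^p$. This proves \eqref{null}.

\step{Step 2: The kernel.}
For numbers $R_j\ge2$ to be chosen, set $\delta_0=1$ and
\[
\delta_j=\frac{\delta_{j-1}}{jR_j^{b+1}},\qquad\rho^{(j)}=j\,\delta_j^{1-n}\rho_{R_j}(\cdot/\delta_j),\qquad\rho=\sum_{j\ge1}\rho^{(j)} .
\]
The kernel $\rho^{(j)}$ has mass $c\,\delta_{j-1}$, and its support has radius $\delta_jR_j$, which decreases to zero. So \eqref{K} and \eqref{M} hold. For $\delta_{j+1}R_{j+1}\le r\le\delta_jR_j$, the terms $j$ and $j+1$ give
\[
N(r)/r\ge c\big(j(r/\delta_j)^b+\delta_j/r\big)\ge c\,j^{1/(b+1)},
\]
so \eqref{sing} holds as well.

We choose the $R_j$ inductively. If $R_j$ is large, \eqref{null} provides $v_j$ with $v_j(\delta_j\cdot)\in\mathcal A$, $\norm{v_j}_p=1$ and $\norm{D_{\rho^{(j)}}v_j}_p\le1$. The terms $\rho^{(i)}$ with $i<j$ act by convolution with a fixed integrable function, since $\kappa<n-1$. On functions with Fourier support in $\{1\le\delta_j|\xi|\le2\}$, such a convolution has norm at most $1$ once $\delta_j$ is small, that is, once $R_j$ is large. The terms with $i>j$ contribute at most $\sum_{i>j}\norm{\rho^{(i)}}_1\norm{\nabla v_j}_p\le C$, by Bernstein's inequality. Altogether, $\norm{D_\rho v_j}_p\le C$.

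\step{Step 3: Failure of compactness.}
Suppose that the embedding is compact. By the Kolmogorov--Riesz theorem, there is a bounded function $\varpi$ with $\varpi(h)\to0$ as $h\to0$ such that
\begin{equation}\label{KR}
\norm{v(\cdot-h)-v}_p\le\varpi(h)\big(\norm v_p+\norm{D_\rho v}_p\big)
\end{equation}
for all test functions $v$ supported in a translate of $O$. Fix $\chi\in C_c^\infty(O)$ with $\norm\chi_p=1$. For a Schwartz function $v$, apply \eqref{KR} to $\chi(\cdot-a)v$ and take the $L^p$-norm in $a\in\R^n$. By \eqref{leibniz} and Minkowski's inequality, \eqref{KR} then holds for $v$, with $\varpi(h)$ replaced by $C\varpi(h)+\norm{\chi(\cdot-h)-\chi}_p$.

Let $\theta$ be a Schwartz function with integral $1$ and Fourier support in $B_1$. Then $v_j=\int\theta(h)\big(v_j-v_j(\cdot-\delta_jh)\big)\,dh$. Hence $\norm{v_j}_p\to0$, a contradiction.
\end{proof}

If $n\ge2$ and $p\ne2$, this kernel satisfies \eqref{M} with some $\kappa>\kappa_2$. So \eqref{QC} holds for the exponent $2$ and fails for the exponent $p$.

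\subsection{Kernels comparable to the Riesz kernel}

\begin{theorem}\label{counter}
Let $n\ge2$, $s\in(0,1)$ and $p=4$. There are $m\in\mathbb N$, a quartic polynomial $f$ on $\R^{m\times n}$ with $f(A)\ge c|A|^4-C$, and radial kernels $\rho\approx\tilde\rho\approx|\cdot|^{1-n-s}$ with the following properties.
\begin{itemize}
\item[$(i)$] The kernel $\rho$ is smooth away from $0$ and $f$ is not quasiconvex, but $\int_\Omega f(D_\rho u)\,dx$ is weakly lower semicontinuous on $g+H_0^{\rho,4}(O)$.
\item[$(ii)$] The function $f$ is $\tilde\rho$-quasiconvex, but $\int_\Omega f(D_{\tilde\rho}u)\,dx$ is not weakly lower semicontinuous on $H_0^{\tilde\rho,4}(O)$.
\end{itemize}
Both conclusions persist if the kernels are truncated at a finite horizon.
\end{theorem}

The first ingredient is a symbol which vanishes on a geometric sequence of intervals. For $e\in C_c^\infty(0,\infty)$, let $\Theta_e$ be the radial Schwartz function with $\int\Theta_e(h)\cos(\xi\cdot h)\,dh=\int_{|\xi|}^\infty e(t)\,dt$. By \eqref{symbol}, the signed kernel $|\cdot|^2\Theta_e$ has symbol $e$.

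\begin{lemma}\label{gap}
There are $\Lambda\ge16$ and a radial kernel $\rho\approx|\cdot|^{1-n-s}$, smooth away from $0$, whose symbol vanishes on $\Gamma=\bigcup_{k\in\Z}\Lambda^k[2,16]$.
\end{lemma}

\begin{proof}
Let $\Theta=|\psi|^2*(1+|\cdot|^2)^{-(n+3)/2}$, where $\psi\ne0$ is a radial Schwartz function with Fourier support in $B_{1/2}$. Then $\Theta\approx(1+|\cdot|)^{-n-3}$ and $|\nabla^k\Theta|\le C_k(1+|\cdot|)^{-n-3-k}$. The symbol of $|\cdot|^2\Theta$ is
\[
\lambda_0(t)=\int\sin(th_1)h_1\Theta(h)\,dh=\int\sin(h_1)h_1\,t^{-n-1}\Theta(h/t)\,dh .
\]
It vanishes for $t\ge1$, because $\Theta$ has Fourier support in $B_1$. Differentiating the last integral gives $|(t\frac d{dt})^k\lambda_0(t)|\le C_kt$ for all $k\geq0$.

Take $\eta\in C_c^\infty(1,32)$ with $\eta=1$ on $[2,16]$, and let
\[
e(t)=\eta(t)\sum_{k\ge1}\Lambda^{ks}\lambda_0(\Lambda^{-k}t).
\]
Each $C^k$-norm of $e$ is $O(\Lambda^{s-1})$. Hence $|\Theta_e|\le\Theta/2$ if $\Lambda$ is large. Put $\rho_*=|\cdot|^2(\Theta-\Theta_e)$ and
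\[
\rho=\sum_{k\in\Z}\Lambda^{k(n-1+s)}\rho_*(\Lambda^k\cdot).
\]
Away from $0$, the series converges locally uniformly with all derivatives. Its sum is positive and satisfies $\rho(\Lambda h)=\Lambda^{1-n-s}\rho(h)$, so $\rho\approx|\cdot|^{1-n-s}$.

The symbol of $\rho$ is $\lambda(t)=\sum_k\Lambda^{ks}(\lambda_0-e)(\Lambda^{-k}t)$. For $t\in[2,16]$, the terms with $k<0$ vanish, the term $k=0$ equals $-e(t)$, and the terms with $k>0$ add up to $e(t)$. Since $\lambda(\Lambda t)=\Lambda^s\lambda(t)$, the symbol vanishes on $\Gamma$.
\end{proof}

The second ingredient is an integrand for which every violation of Jensen's inequality needs a frequency in $\Gamma$. It is modeled on \v Sver\'ak's example \cite{Sve}: a penalty confines the gradient to a subspace, on which only resonant triples of plane waves interact.

Let $\theta=\pi/2$, and fix $J$ with $\theta^{J-1}\ge4\Lambda$. For $\tau>0$, consider the disjoint intervals
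\[
I_i(\tau)=(0.9\,\theta^i\tau,\ 1.1\,\theta^i\tau),\qquad i=1,\dots,J .
\]
The range $[\theta\tau,\theta^J\tau]$ contains an interval $\Lambda^k[3,12]$, and $\theta^2<4$. Therefore,
\begin{equation}\label{two}
\text{for every $\tau>0$, at least two of the intervals $I_i(\tau)$ lie in $\Gamma$.}
\end{equation}
Call a field $V$ \emph{gapped} if, for every $\tau>0$, some $I_i(\tau)$ is disjoint from $\{|\xi|:\xi\in\operatorname{supp}\widehat V\}$.

Let $m=4J+2$, and write matrices as $A=(a,b^1,c^1,\dots,b^J,c^J)$ with rows in $\C^n$. Let $\mathbf e_1,\mathbf e_2$ be the first two unit vectors. Denote by $A^\perp$ the component of $A$ orthogonal to the subspace
\[
\big\{a\in\C\mathbf e_1,\ \ b^i\in\C\mathbf e_2,\ \ c^i\in\C(\mathbf e_1-\theta^i\mathbf e_2)\ \text{ for all }i\big\}.
\]
With $b\wedge c=b_1c_2-b_2c_1$, define
\[
f(A)=\sum_{i=1}^J|a_1-b^i\wedge c^i|^2-\tfrac12|a|^2+\eps|A|^4+K\big(|A^\perp|^2+|A^\perp|^4\big).
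\]
The field $V_*$ with rows
\[
a=e^{\ii x_1}\mathbf e_1,\qquad b^i=-e^{\ii\theta^ix_2}\mathbf e_2,\qquad c^i=e^{\ii(x_1-\theta^ix_2)}(\mathbf e_1-\theta^i\mathbf e_2)
\]
has constant modulus and satisfies $V_*^\perp=0$ and $a_1=b^i\wedge c^i$. We fix $\eps>0$ such that $f(V_*)\equiv-\frac14$, whatever the value of $K$. Since $V_*$ is the gradient of a bounded map and $f(0)=0$, the function $f$ is not quasiconvex. Put
\[
f_A(V)=f(A+V)-f(A)-Df(A)V .
\]

\begin{lemma}\label{key}
If $K$ is large enough, then $\int_{\R^n}f_A(V)\,dx\ge0$ for all $A\in\R^{m\times n}$ and all gapped curl-free fields $V\in L^2\cap L^4$. Likewise, $\int_Yf_A(V)\,dy\ge0$ for all gapped, curl-free, $Y$-periodic trigonometric polynomials $V$ with mean zero.
\end{lemma}

\begin{proof}
The two cases have the same proof, by (T3). Write $V=(\mathsf a,\mathsf b^i,\mathsf c^i)$ and
\[
W_i=\mathsf a_1-b^i\wedge\mathsf c^i-\mathsf b^i\wedge c^i-\mathsf b^i\wedge\mathsf c^i .
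\]
Since $V$ is curl-free, $\int\mathsf b^i\wedge\mathsf c^i=0$. Also, $|A+V|^4-|A|^4-4|A|^2A\cdot V\ge\frac15(|A|^2|V|^2+|V|^4)$. Therefore
\begin{equation}\label{breg}
\int f_A(V)\ge\sum_i\norm{W_i}_2^2-\tfrac12\norm{\mathsf a}_2^2+\tfrac\eps5\big(|A|^2\norm V_2^2+\norm V_4^4\big)+K\big(\norm{V^\perp}_2^2+\tfrac15\norm{V^\perp}_4^4\big).
\end{equation}
This is non-negative if $\eps|A|^2\ge\frac52$. So assume the contrary. The constants below do not depend on $A$, $V$ or $K$.

Choose closed double cones $\mathcal C$, $\mathcal C'$ and $\mathcal C_i$ around the axes $\mathbf e_1$, $\mathbf e_2$ and $\mathbf e_1-\theta^i\mathbf e_2$ which meet pairwise only at $0$. If they are narrow enough, then
\begin{equation}\label{cones}
\xi'\in\mathcal C',\quad\xi''\in\mathcal C_i,\quad\xi=\xi'+\xi''\in\mathcal C\setminus\{0\}\quad\Longrightarrow\quad|\xi'|\in I_i(|\xi|).
\end{equation}
Indeed, $|\xi'|=\theta^i|\xi|$ for vectors on the axes, and \eqref{cones} follows by compactness. Apply to each row of $V$ a smooth $0$-homogeneous Fourier multiplier which is supported in the corresponding cone and equals $1$ near its axis. Call the result $\bar V=(\bar{\mathsf a},\bar{\mathsf b}^i,\bar{\mathsf c}^i)$.

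The Fourier transform of each row is parallel to $\xi$. Away from the axis, it is therefore recovered from the corresponding row of $\widehat{V^\perp}$ by the smooth $0$-homogeneous matrix $\xi\otimes\xi^\perp/|\xi^\perp|^2$, where $\xi^\perp$ is the part of $\xi$ orthogonal to the axis. By Mihlin's theorem,
\[
\norm{V-\bar V}_r\le C\norm{V^\perp}_r\qquad\text{for }r=2,4 .
\]

Partition $\mathcal C\setminus\{0\}$ according to the first index $i$ such that $I_i(|\xi|)$ contains no modulus of a frequency of $V$. Let $\Pi_i$ be the corresponding orthogonal Fourier projections. Then $\Pi_i$ annihilates $b^i\wedge\bar{\mathsf c}^i$ and $\bar{\mathsf b}^i\wedge c^i$, because the cones are disjoint. It annihilates $\bar{\mathsf b}^i\wedge\bar{\mathsf c}^i$ by \eqref{cones}. Hence
\[
\norm{\Pi_i\mathsf a_1}_2\le\norm{W_i}_2+C\big(\norm{V^\perp}_2+\norm{V^\perp}_4\norm V_4\big).
\]
Moreover, $\norm{\mathsf a}_2\le(\sum_i\norm{\Pi_i\mathsf a_1}_2^2)^{1/2}+C\norm{V^\perp}_2$, since $\sum_i\Pi_i\bar{\mathsf a}_1=\bar{\mathsf a}_1$. It follows that
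\[
\tfrac12\norm{\mathsf a}_2^2\le\sum_i\norm{W_i}_2^2+C\big(\norm{V^\perp}_2^2+\norm{V^\perp}_4^2\norm V_4^2\big).
\]
By Young's inequality, the right-hand side of \eqref{breg} is non-negative for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $\rho$ from Lemma~\ref{gap} and $K$ from Lemma~\ref{key}.

\step{Part $(i)$.}
Let $v_j\wto0$ in $H_0^{\rho,4}(O)$. By Lemma~\ref{rem}\,$(ii)$, this also holds in $H_0^{\rho,2}(O)$. We show that
\begin{equation}\label{goal}
\liminf_j\int_\Omega f(A+D_\rho v_j)\,dx\ge\int_\Omega f(A)\,dx\qquad\text{for every }A\in L^4(\Omega;\R^{m\times n}).
\end{equation}
We may assume that the measures $(1+|D_\rho v_j|^4)\,dx$ converge weakly$^*$ to a Radon measure $\mu$. The function $f$ is bounded below, and $A\mapsto\int f(A)\,dx$ is Lipschitz on bounded subsets of $L^4(\Omega)$. By approximation, it is therefore enough to prove \eqref{goal} for constant $A$ and with $\Omega$ replaced by an open cube $Q$ with $\mu(\partial Q)=0$.

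Let $\chi\in C_c^\infty(Q;[0,1])$. The fields $D_\rho(\chi v_j)$ are curl-free, and they are gapped by \eqref{symbol} and \eqref{two}. By Lemma~\ref{rem}\,$(i)$, $D_\rho(\chi v_j)-\chi D_\rho v_j\to0$ in $L^2\cap L^4$. Lemma~\ref{key} thus gives $\liminf_j\int_Qf_A(\chi D_\rho v_j)\,dx\ge0$. Letting $\{\chi=1\}$ exhaust $Q$ and using $\mu(\partial Q)=0$, we obtain $\liminf_j\int_Qf_A(D_\rho v_j)\,dx\ge0$. As $D_\rho v_j\wto0$, this is the required inequality.

\step{Part $(ii)$.}
The moduli of the frequencies of $V_*$ form the set
\[
\Sigma=\{1\}\cup\{\theta^i,\ (1+\theta^{2i})^{1/2}:1\le i\le J\}.
\]
Since $\theta$ is transcendental, the ratio of two distinct elements of $\Sigma$ never has a rational square. Let $\eta_k\in C_c^\infty(0,\infty)$ equal $1$ on $\Sigma$ and be supported within distance $1/(2k)$ of $\Sigma$. Put
\[
\tilde\rho=\rho+\sum_{k\ge1}c_kT_k^{n-1}|T_k\cdot|^2\Theta_{\eta_k}(T_k\cdot),\qquad\text{with symbol}\quad\tilde\lambda=\lambda+\sum_{k\ge1}c_k\eta_k(\cdot/T_k).
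\]
Given $T_k$, we choose $c_k\in[0,2\,\#\Sigma+1]$ such that $|\lambda(T_kt)+c_k|\ge1$ for all $t\in\Sigma$. The $k$-th term of $\tilde\rho$ is bounded in modulus by $C_kT_k^{-s}|\cdot|^{1-n-s}$. We let $T_k$ grow so fast that $|\tilde\rho-\rho|\le\rho/2$, that the functions $\eta_k(\cdot/T_k)$ have disjoint supports, and that $T_{k+1}/T_k\to\infty$.

Let $(\varphi,\Phi)$ be a $\tilde\rho$-profile with associated sequence $t_j$, and let $l,l'$ be frequencies of $\Phi$. By \eqref{profile}, $\tilde\lambda$ does not vanish at $t_j|l|$ and $t_j|l'|$ for large $j$. Suppose that both points lie in $\Gamma$ for infinitely many $j$. Then they lie in the support of the same function $\eta_k(\cdot/T_k)$, with $k\to\infty$. So $|l|/|l'|$ is a ratio of elements of $\Sigma$. Its square is rational, hence $|l|=|l'|$. Thus, for large $j$, at most one modulus of a frequency of $\Phi$ lies in $t_j^{-1}\Gamma$. By \eqref{two}, $\Phi$ is gapped. Lemma~\ref{key} now shows that $f$ is $\tilde\rho$-quasiconvex.

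On the other hand, $|\tilde\lambda|\ge1$ on $T_k\Sigma$. Write the real matrix field $V_*$ as a finite sum $\sum_\xi\ii c_\xi\otimes\xi\,e_\xi$. For $\chi\in C_c^\infty(O;[0,1])$, set
\[
v_k=\chi\sum_\xi\frac{|\xi|\,c_\xi}{\tilde\lambda(T_k|\xi|)}\,e_{T_k\xi}.
\]
By Lemma~\ref{rem}\,$(iii)$, $v_k\wto0$ in $H_0^{\tilde\rho,4}(O)$ and $D_{\tilde\rho}v_k-\chi V_*(T_k\cdot)\to0$ in $L^4$. Therefore
\[
\limsup_k\int_\Omega f(D_{\tilde\rho}v_k)\,dx\le-\tfrac14|\{\chi=1\}|+C|\{0<\chi<1\}| .
\]
The right-hand side is negative for suitable $\chi$, while $f(0)=0$.

The statement on truncated kernels follows from Lemma~\ref{rem}\,$(ii)$, Remark~\ref{rem:qc}\,a) and \eqref{goal}.
\end{proof}

\appendix
\section{Two lemmas on radial multipliers}

The first lemma is a quantitative form of Wiener's lemma. Its proof is Brandenburg's squaring argument \cite{Bra}; see \cite{GK} for the general theory.

\begin{lemma}\label{inv}
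Let $\alpha>0$. Let $\mathcal H$ be a family of positive functions on $(0,\infty)$ which is uniformly bounded away from zero on compact sets. If $\sup_{H\in\mathcal H}[\eta H]_\alpha<\infty$ for all $\eta\in C_c^\infty(0,\infty)$, then $\sup_{H\in\mathcal H}[\eta/H]_\alpha<\infty$ for all such $\eta$.
\end{lemma}

\begin{proof}
Let $\eta_1\in C_c^\infty((0,\infty);[0,1])$ equal $1$ on $\operatorname{supp}\eta$. On $\operatorname{supp}\eta_1$, all $H\in\mathcal H$ satisfy $c_0\le H\le C_0$ for some $0<c_0<C_0$. The function $F=\eta_1(1-H/C_0)$ satisfies $0\le F\le\theta:=1-c_0/C_0$ and $[F]_\alpha\le C$. Moreover, $\eta/H=C_0^{-1}\eta\sum_{k\ge0}F^k$.

Let $\phi$ be supported in $\operatorname{supp}\eta_1$. Splitting at $|\tau|=L$ and using Plancherel's theorem, we get $[\phi]_0\le CL^{1/2}\norm\phi_\infty+L^{-\alpha}[\phi]_\alpha$. Optimizing in $L$ gives, with $\vartheta=1/(1+2\alpha)<1$,
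\[
[\phi^2]_\alpha\le C[\phi]_\alpha[\phi]_0\le C[\phi]_\alpha^{1+\vartheta}\norm\phi_\infty^{1-\vartheta}.
\]
Thus $x_k=\theta^{-2^k}[F^{2^k}]_\alpha$ satisfies $x_{k+1}\le Cx_k^{1+\vartheta}$, so $\log x_k\le C(1+\vartheta)^k=o(2^k)$. Hence $[F^{2^k}]_\alpha\le\frac12$ for some $k$ independent of $H$. This bounds the series uniformly.
\end{proof}

Let $\eta$ range over a bounded subset of $C_c^\infty(0,\infty)$. The kernel $\mathcal W_\tau$ of the multiplier $\eta(|\xi|)e^{\ii\tau|\xi|}$ satisfies the standard estimate
\begin{equation}\label{wave}
|\mathcal W_\tau(x)|+|\nabla\mathcal W_\tau(x)|\le C_k(1+|\tau|)^{-\frac{n-1}2}\big(1+\big||x|-|\tau|\big|\big)^{-k}\qquad\text{for all }k\in\mathbb N .
\end{equation}
It follows in polar coordinates from the Hankel asymptotics and integration by parts in the radius. The next lemma is a radial instance of the multiplier theorems of Carbery \cite{Car} and Seeger \cite{See}. We include a direct proof.

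\begin{lemma}\label{mult}
Let $\alpha>0$, and let $\beta$ be any function satisfying \eqref{beta}. Then $\beta(|\nabla|)$ is bounded on $L^r(\R^n)$ whenever $1<r<\infty$ and $\alpha_r<\alpha$.
\end{lemma}

\begin{proof}
By duality, we may assume that $r<2$. Choose $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\Z}\eta(2^{-k}t)^2=1$. Write $\eta\,\beta(2^k\cdot)=\sum_{\ell\ge0}F_{k,\ell}$, where $F_{k,\ell}$ collects the frequencies $\tau$ with $2^\ell\le1+|\tau|<2^{\ell+1}$. Then $[F_{k,\ell}]_0\le C2^{-\ell\alpha}$. We have $\beta(|\nabla|)=\sum_\ell T_\ell$, where $T_\ell=\sum_k(\eta F_{k,\ell})(2^{-k}|\nabla|)$ has norm at most $C2^{-\ell\alpha}$ on $L^2$.

By \eqref{wave}, the kernel $K_{k,\ell}$ of $(\eta F_{k,\ell})(|\nabla|)$ satisfies
\[
\int_{\R^n}\Big((1+2^{-\ell}|x|)|K_{k,\ell}|+|\nabla K_{k,\ell}|\Big)\,dx\le C\Lambda_\ell,\qquad\Lambda_\ell:=2^{\ell(\frac{n-1}2-\alpha)} .
\]
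Hence the kernel $K_\ell$ of $T_\ell$, and of any partial sum in $k$, obeys H\"ormander's condition:
\[
\int_{|x|>2|y|}|K_\ell(x-y)-K_\ell(x)|\,dx\le C\Lambda_\ell\sum_{k\in\Z}\min\Big\{2^k|y|,\,1,\,\frac{2^\ell}{2^k|y|}\Big\}\le C(\ell+1)\Lambda_\ell .
\]
By the Calder\'on--Zygmund theorem \cite[Theorem~5.3.3]{Gra}, $T_\ell$ is of weak type $(1,1)$ with constant $C(\ell+1)\Lambda_\ell$. Marcinkiewicz interpolation bounds its norm on $L^r$ by $C(\ell+1)2^{\ell(\alpha_r-\alpha)}$, which is summable in $\ell$.
\end{proof}

\end{document}
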